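\documentclass[a4paper,11pt]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{definition}[theo]{Definition}
\newcommand{\Ai}{\operatorname{Ai}}
\newcommand{\df}{\operatorname{def}}
\newcommand{\Fix}{\operatorname{Fix}}
\newcommand{\Gc}{\mathcal{G}}
\allowdisplaybreaks

\title{The number of degenerate graphs has a stretched exponential}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A graph is $d$-degenerate if it can be erased by repeatedly removing a vertex of degree at most $d$. For every fixed $d\ge2$, we prove that the number of labelled $d$-degenerate graphs on $n$ vertices is asymptotic to
\[
\gamma_d\; n!^{\,d}\left(\frac{e}{(d-1)!}\right)^{n} e^{3a_1((d-1)^2n/2)^{1/3}}\, n^{-(3d^2-4d+4)/6},
\]
where $\gamma_d>0$ is a constant and $a_1\approx-2.338$ is the largest zero of the Airy function. We obtain corresponding equivalents for maximal $d$-degenerate graphs and for the unlabelled versions of both classes. The proof turns an inclusion--exclusion identity into a recurrence in two parameters, and compares this recurrence by induction with an explicit approximate solution. It follows that a random $d$-degenerate graph is maximal with a limiting probability strictly between $0$ and $1$.
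\end{abstract}

\section{Introduction}

Degeneracy, introduced by Lick and White~\cite{LW}, is one of the basic measures of sparsity of a graph. A graph is \emph{$d$-degenerate} if each of its non-empty subgraphs has a vertex of degree at most $d$, that is, if its $(d+1)$-core is empty. It is \emph{maximal} if adding any edge destroys this property; see~\cite{Bickle} for a survey. For $d=1$ these graphs are the forests and the trees, and R\'enyi~\cite{Renyi} showed that the number of labelled forests is asymptotic to $\sqrt e\,n^{n-2}$. For $d\geq2$ no such formula has been available, the difficulty being that one graph can be taken apart in very many orders. Here we solve the asymptotic counting problem for every $d\ge2$.

Let $g_n$ and $m_n$ be the numbers of $d$-degenerate and of maximal $d$-degenerate graphs on $[n]=\{1,\dots,n\}$, and let $\bar g_n$ and $\bar m_n$ be the numbers of their isomorphism classes. Write $a_1>a_2>\cdots$ for the zeros of the Airy function $\Ai$, and put
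\[
N_n= n!^{\,d}\left(\frac{e}{(d-1)!}\right)^{n} e^{3a_1((d-1)^2n/2)^{1/3}}\, n^{-(3d^2-4d+4)/6}.
\]

\begin{theo}\label{theo:main}
For every $d\ge2$ there are constants $\gamma_d>\mu_d>0$ such that, as $n\to\infty$,
\[
g_n\sim\gamma_dN_n,\qquad m_n\sim\mu_dN_n,\qquad
\bar g_n\sim\chi_d\gamma_d\frac{N_n}{n!},\qquad \bar m_n\sim\chi_d\mu_d\frac{N_n}{n!},
\]
where $\chi_2=e^{1/(4e^2)}$ and $\chi_d=1$ for $d\ge3$.
\end{theo}

We prove that $\gamma_d$ and $\mu_d$ exist and are positive, but we have no closed form for them. For $d=2$, the maximal graphs are the minimally rigid graphs obtained by Henneberg moves of type~I. Their isomorphism classes form sequence A273468 in~\cite{OEIS}, which therefore grows like a constant times $n!\,e^ne^{3a_1(n/2)^{1/3}}n^{-4/3}$. The cases $d=3,4$ are A395194 and A395410.

Earlier work on $g_n$ avoided the multiplicity of orders by fixing one. Bauer, Krug and Wagner~\cite{BKW} counted the \emph{well-ordered} $d$-degenerate graphs, in which the labels prescribe the order of removal. This determines $g_n$ up to a factor $n!$. Karwa, Petrovi\'c and Baji\'c~\cite{KPB} needed $g_n$ as the size of the support of a network model, noted the lack of a simple formula, and proved $\log g_n=\Theta(n\log n)$. The recent paper~\cite{Dong} describes the labelled and unlabelled problems as challenging and again treats well-ordered graphs. The sharpest related estimate that we know is due to Angel and Kolesnik~\cite{AK}. Their count of minimally susceptible graphs in bootstrap percolation determines the auxiliary sequence $\rho_n$ of Section~\ref{sec:rec}, and hence $m_n$, up to a factor $e^{o(n)}$.

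Our approach comes from the work of Elvey Price, Fang and Wallner~\cite{EFW} on compacted binary trees. Their idea is to find a recurrence in two parameters, to guess an approximate solution given by an Airy function times a polynomial correction, and to compare the two by induction. For recurrences with positive coefficients this gives the order of growth up to a constant factor. Fuchs, Yu and Zhang~\cite{FYZ} applied it to tree-child networks. For these networks Maci\'a and Stufler~\cite{MS} recently obtained a full expansion, including the constant, from the spectral gap of an Airy semigroup; they also report independent work of Pons Viver. The Airy operator appears earlier as the limit of transfer operators of area-tilted walks in~\cite{ISV}.

To bring degenerate graphs within reach of this idea, we start from an alternating identity which makes no reference to an order of removal. We transform it into a recurrence for a walk with unbounded steps, whose weights are close to Poisson probabilities but need not be positive. We therefore run the induction on $\ell^2$ norms instead of individual terms, using the gap $a_1-a_2$ as in~\cite{MS}. This leaves two alternatives: either the expected equivalent holds with a non-zero constant, or the sequence is smaller by a stretched exponential factor. A comparison with a positive recurrence excludes the second.

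The same calculation describes a typical graph. For $n\ge d$, a $d$-degenerate graph $G$ on $n$ vertices has at most $dn-\binom{d+1}2$ edges, with equality exactly when it is maximal~\cite{LW}. We call $\df(G)=dn-\binom{d+1}{2}-e(G)$ its \emph{deficiency}, where $e(G)$ is the number of edges.

\begin{theo}\label{theo:random}
Let $d\ge 2$ and let $G$ be a uniformly random $d$-degenerate graph on $[n]$. As $n\to\infty$, the deficiency of $G$ converges in distribution to a law which gives positive mass to every non-negative integer. The number of vertices of degree $d-1$ converges to a Poisson law of mean $1/e$. With probability tending to $1$, there are $(1+o(1))\,n/(de)$ vertices of degree $d$ and none of degree less than $d-1$.
\end{theo}

\paragraph{Plan of the article.}
Section~\ref{sec:rec} derives the recurrence and estimates its coefficients. Section~\ref{sec:heur} explains informally where the Airy function comes from. In Section~\ref{sec:proof} we find the asymptotics of the solutions of the recurrence. We apply this to labelled graphs in Section~\ref{sec:lab} and to unlabelled graphs in Section~\ref{sec:unlab}.

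\section{A recurrence in two parameters}\label{sec:rec}

Throughout, $d\ge2$ and a real number $y\ge0$ are fixed, and $\beta=d-1$. The letter $C$ denotes a positive constant which may depend on $d$ and $y$ and may change from line to line. We use the convention $0^0=1$.

\subsection{Inclusion--exclusion over light vertices}

A vertex is \emph{light} if its degree is at most $d$. An \emph{elimination} is a sequence of vertex removals in which each vertex is light at the moment of its removal. If $S$ is any set of light vertices of $G$, then $G$ is $d$-degenerate if and only if $G-S$ is. For $n\ge d$ let
\[
g_n(y)=\sum_G y^{\df(G)},
\]
summed over the $d$-degenerate graphs on $[n]$. Thus $g_n(1)=g_n$ and $g_n(0)=m_n$. For $d=2$,
\[
(g_n)_{n\ge1}=(1,2,8,63,943,25324,\dots),\qquad (m_n)_{n\ge2}=(1,1,6,100,3285,177471,\dots).
\]

Put $b_j(t)=\sum_{i=0}^j\binom ti y^{j-i}$ and $b_{-1}=0$, so that $b_j(t+1)-b_j(t)=b_{j-1}(t)$. For a graph $H$ with $s$ vertices and maximum degree at most $d$, define
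\[
W_t(H)=y^{e(H)}\prod_{v\in H}b_{d-\deg v}(t).
\]
This counts the ways of joining $H$ to $t$ other vertices so that every vertex of $H$ remains light. A choice of $e'$ joining edges has weight $y^{ds-e(H)-e'}$, and the exponent is the resulting change in deficiency. Let $c_k(t)$ be the sum of $W_t(H)$ over the connected such graphs on $[k]$. By the exponential formula,
\begin{equation}\label{eq:A}
A_t(z):=\sum_{s\ge0}\frac{(-z)^s}{s!}\sum_{H\text{ on }[s]}W_t(H)=\exp\Big(\sum_{k\ge1}c_k(t)\frac{(-z)^k}{k!}\Big).
\end{equation}

These are formal series and may diverge. Let $\Gc$ be the set of series $U=\sum U_nz^n$ such that $\sum|U_n|s^n/n!^{\,d/2-1}$ is finite for some $s>0$. This sum is a submultiplicative norm and tends to $|U_0|$ as $s\to0$. Hence $\Gc$ is a ring which contains the inverse of each of its elements with constant term $1$. It is also closed under $U\mapsto (U-U_0)/z$. There are at most $C^nn^{dn/2}$ graphs on $[n]$ of maximum degree at most $d$, so $A_t\in\Gc$ for each $t$.

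\begin{definition}
A real sequence $(u_t)_{t\ge t_0}$, with $t_0\ge d$, is \emph{admissible} for the parameter $y$ if $\sum_{t\ge t_0}u_tz^tA_t(z)$ belongs to $\Gc$.
\end{definition}

We need two auxiliary counts. Let $\rho_n$ be the number of graphs on $[n]$ in which $[d]$ is a clique and all other vertices can be removed one at a time, each with degree exactly $d$ at its removal. For fixed $L\ge d$, let $\tau_n$ be the number of graphs on $[n]$ in which some elimination removes exactly the vertices outside $[L]$.

\begin{prop}\label{prop:adm}
The sequence $g_t(y)/t!$ is admissible for every $y\ge0$. Moreover,
\[
\sum_{t\ge d}\frac{\rho_t\,z^t}{(t-d)!}A_t(z)=z^d\quad\text{for }y=0,\qquad
\sum_{t\ge L}\frac{\tau_t\,z^t}{(t-L)!}A_t(z)=2^{\binom L2}z^L\quad\text{for }y=1.
\]
\end{prop}

\begin{proof}
The coefficient of $z^n/n!$ in $\sum_{t\ge d} g_t(y)z^tA_t(z)/t!$ is
\[
\sum_Gy^{\df(G)}\sum_S(-1)^{|S|},
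\]
where $G$ is $d$-degenerate on $[n]$ and $S$ is a set of at most $n-d$ light vertices of $G$. Since $G$ has a light vertex, the inner sum vanishes unless there are more than $n-d$ of them. In that case some set of $d-1$ vertices contains all vertices that are not light. Choosing this set, the edges meeting it, and the remaining graph shows that there are at most $C^nn^{dn/2}$ such $G$. Each contributes at most $C^n$ in absolute value, which proves the first claim.

For $\tau_n$, use sets $S$ of light vertices outside $[L]$. Deleting $S$ does not affect whether the vertices outside $[L]$ can be eliminated, and a light vertex outside $[L]$ exists if $n>L$. So the alternating sum vanishes for $n>L$.

In a graph counted by $\rho_n$, the light vertices outside $[d]$ have degree exactly $d$ and are pairwise non-adjacent. At least one exists if $n>d$, and deleting any set of them leaves a graph of the same kind. Conversely, $W_t$ at $y=0$ counts precisely the ways of adding pairwise non-adjacent vertices of degree $d$. The same cancellation follows.
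\end{proof}

For $y=0$ we have $A_t(z)=\exp(-\binom tdz)$. The identity for $\rho_t$ is then an instance of the relation between Gon\v carov polynomials and generalized parking functions~\cite{KY}, which also governs acyclic automata~\cite{Liskovets,Priez}.

\subsection{From alternating sums to a walk}

Define $\varphi_t(z)=\sum_k\varphi_{t,k}z^k=A_t(z)/A_{t+1}(z)$. Note that $\varphi_{t,0}=1$.

\begin{prop}\label{prop:rec}
Let $(u_t)$ be admissible, and let $R_t(z)=\sum_hr_{t,h}z^h=\sum_{j\ge t}u_jz^{j-t}A_j(z)/A_t(z)$. Then $R_t\in\Gc$, $r_{t,0}=u_t$, and
\begin{equation}\label{eq:rec}
r_{t+1,h'}=\sum_{h=1}^{h'+1}\varphi_{t,h'-h+1}\,r_{t,h}\qquad(h'\ge0).
\end{equation}
\end{prop}

\begin{proof}
The definition gives $R_t(0)=u_t$ and $R_{t+1}=\varphi_t\cdot(R_t-R_t(0))/z$, which is~\eqref{eq:rec}. Admissibility gives $R_{t_0}\in\Gc$, and the closure properties of $\Gc$ do the rest.
\end{proof}

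The natural scale for the coefficients of $\varphi_t$ is
\begin{equation}\label{eq:w}
w_t:=b_{\beta}(t)=\frac{t^\beta}{\beta!}\Big(1+\frac{y\beta-\binom\beta2}{t}+O(t^{-2})\Big),
\end{equation}
which is positive and increasing for $t\ge d$. For $h\ge1$ and $k\geq 0$ put
\[
p_k=\frac{e^{-1}}{k!},\qquad D_t(h,k)=\prod_{i=0}^{k-1}\frac{w_t}{w_{t+h+i}},\qquad\text{so that}\quad D_t(h,k)\le D_t(1,k)\le1.
\]

\begin{lemma}\label{lem:poisson}
As $t\to\infty$,
\[
\sum_{k\ge0}\left|\frac{\varphi_{t,k}}{e\,w_t^k}-p_k\Big(1-\frac{y\beta k(k-1)}t\Big)\right|D_t(1,k)=O(t^{-2}).
\]
\end{lemma}

\begin{proof}
We have $c_1(t)=b_d(t)$ and $c_2(t)=yw_t^2$. By~\eqref{eq:A}, $\log\varphi_t(z/w_t)=z+\sum_{k\ge2}\eta_kz^k$ with
\[
\eta_k=(-1)^{k-1}\frac{c_k(t+1)-c_k(t)}{k!\,w_t^k},\qquad\text{and in particular}\quad \eta_2=-\frac{y\beta}t+O(t^{-2}).
\]
A connected graph $H$ on $[k]$ contributing to $c_k$ has $\ell$ edges, where $k-1\le\ell\le dk/2$. For $k\ge3$ there are at most $\binom{k(k-1)/2}{\ell}\le(ek)^\ell$ such graphs. Changing one factor of $W_t(H)$ at a time gives $0\le W_{t+1}(H)-W_t(H)\le C^kt^{dk-2\ell-1}$. Writing $\ell=k-1+i$, so that $0\le i\le\beta k/2$, we obtain
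\[
|\eta_k|\le C^k\sum_\ell k^{\ell-k}t^{k-2\ell-1}=\frac{C^kt^{1-k}}{k}\sum_i\Big(\frac k{t^2}\Big)^i\le C^kt^{1-k}\Big(1+\frac kt\Big)^{\beta k/2}.
\]
On the other hand, the concavity of the logarithm gives
\[
D_t(1,k)\le C^k\prod_{i=1}^k\Big(1+\frac it\Big)^{-\beta}\le C^k\Big(1+\frac kt\Big)^{-\beta k/2}.
\]
Hence $\sum_{k\ge3}|\eta_k|D_t(1,k)=O(t^{-2})$. Since $w_t$ increases, $D_t(1,k+l)\le D_t(1,k)D_t(1,l)$, so the norm $\sum_k|U_k|D_t(1,k)$ on power series is submultiplicative. Exponentiating in this norm gives $\varphi_t(z/w_t)=e^z(1-y\beta z^2/t)+O(t^{-2})$, as claimed.
\end{proof}

\subsection{The rescaled recurrence}

For an admissible sequence and $h\ge1$, set
\[
X_t(h)=\frac{r_{t,h}}{e^t\,w_dw_{d+1}\cdots w_{t+h-1}}.
\]
For fixed $t$ the denominator is at least $C^{-h}h!^{\,d-1}$. As $R_t\in\Gc$, the vector $X_t$ lies in $\ell^2=\ell^2(\{1,2,\dots\})$. Recurrence~\eqref{eq:rec} becomes
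\begin{equation}\label{eq:T}
X_{t+1}=T_tX_t,\qquad T_t(h',h)=\frac{\varphi_{t,k}}{e\,w_t^k}\,D_t(h,k),\qquad k=h'-h+1.
\end{equation}
In all our matrices, $k$ has this meaning and entries with $k<0$ vanish. Since $u_n=r_{n,0}=r_{n-1,1}$,
\begin{equation}\label{eq:output}
u_n=e^{n-1}\,w_d\cdots w_{n-1}\,X_{n-1}(1).
\end{equation}

From $\log(w_{s+1}/w_s)=\beta/s+O(s^{-2})$ we get $\log(w_{t+j}/w_t)=\beta j/t+O(j^2/t^2)$ and $\log(w_{t+j}/w_t)\le Cj/t$ for all $j\ge0$. Therefore, uniformly in $h$ and $k$,
\begin{equation}\label{eq:D}
D_t(h,k)=1-\frac\beta t\Big(kh+\binom k2\Big)+O\Big(\frac{k^2(h+k)^2}{t^2}\Big),\qquad 0\le1-D_t(h,k)\le\frac{Ck(h+k)}t.
\end{equation}
Let $\theta_h=w_t/w_{t+h}$. We compare $T_t$ with three simpler matrices:
\[
U_t(h',h)=p_k\Big(1-\frac{y\beta k(k-1)}t\Big)D_t(h,k),\qquad K_t(h',h)=p_k\theta_h^k,\qquad P(h',h)=p_k.
\]

\begin{lemma}\label{lem:compare}
For large $t$, the operator norms on $\ell^2$ satisfy $\|T_t-U_t\|=O(t^{-2})$ and $\|T_t-K_t\|=O(t^{-1})$. Moreover $\|(T_t-P)^*v\|\le Ct^{-1}\|hv\|$, where $hv$ denotes the vector $(hv(h))_{h\ge1}$.
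\end{lemma}

\begin{proof}
A matrix whose entries are bounded in absolute value by numbers $\varepsilon_k$ has norm at most $\sum_k\varepsilon_k$. The first bound thus follows from Lemma~\ref{lem:poisson}. The second then follows from $|D_t(h,k)-\theta_h^k|\le Ck^2/t$. For the third, \eqref{eq:D} and $h+k=h'+1$ give $|U_t(h',h)-P(h',h)|\le Cp_kk^2h'/t$.
\end{proof}

\section{Heuristics}\label{sec:heur}

Nothing in this section is used in the proofs.

\subsection{The origin of the stretched exponential}

For the sequence $\rho_n$, recurrence~\eqref{eq:rec} describes an exploration starting from the root clique. There are $t$ processed vertices, and $h$ vertices wait in a queue. A vertex enters the queue once $d$ of its neighbours have been processed. Processing one more vertex releases $k$ new ones, and each of these chooses its other $d-1$ processed neighbours in $w_t=\binom t{d-1}$ ways.

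A vertex joining a queue of length $h$ will take a position near $t+h$, but it has only $w_t$ choices instead of $w_{t+h}$. A queue of length about $H$ therefore costs a factor $e^{-\Theta(H)}$ over $n$ steps. Keeping a critical random walk between $0$ and $H$ costs $e^{-\Theta(n/H^2)}$. The two costs balance at $H\approx n^{1/3}$.

\subsection{The Airy ansatz}

Put $\kappa=(2\beta/t)^{1/3}$ and $x=\kappa h$. The steps $k-1$ have mean $0$ and variance $1$ under the weights $p_k$. By~\eqref{eq:D}, we expect $T_t$ and its transpose to act on a smooth profile $f(x)$ as
\[
f\longmapsto f+\tfrac12\kappa^2(f''-xf)+O(\kappa^3).
\]
The positive eigenfunction vanishing at $0$ and at infinity is $\Ai(a_1+x)$, with multiplier $1+a_1\kappa^2/2$. The product of these multipliers gives the stretched exponential in $N_n$. Terms of order $\kappa^3\asymp1/t$ determine the power of $n$, while terms of order $\kappa^4$ are summable. So one correction to the profile should suffice. We make this correction for the transpose of $T_t$. The walk descends by at most one unit per step, so for the transpose the boundary condition is exactly $f(0)=0$.

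\section{Proof of the stretched exponential for admissible sequences}\label{sec:proof}

The goal of this section is the following result.

\begin{theo}\label{theo:adm}
For every $y\ge0$ and every admissible sequence $(u_t)$, there is a real number $\gamma$ such that $n!\,u_n=(\gamma+o(1))N_n$. If $\gamma=0$, then $n!\,u_n=O(N_ne^{-\delta n^{1/3}})$ for some $\delta>0$. For $y=0$ and $u_t=\rho_t/(t-d)!$ we have $\gamma>0$.
\end{theo}

We write $\kappa=\kappa_t=(2\beta/t)^{1/3}$ and $f(x)=\Ai(a_1+x)/\Ai'(a_1)$. Then
\[
f''=(a_1+x)f,\qquad f(0)=0,\qquad f'(0)=1,\qquad\int_0^\infty f^2=1,
\]
and all derivatives of $f$ decay faster than any exponential. The operator $-\frac{d^2}{dx^2}+x$ on $(0,\infty)$, with a Dirichlet condition at $0$, has a complete orthogonal system of eigenfunctions $\Ai(a_i+x)$, with eigenvalues $-a_i$. Consequently every $\Phi\in H_0^1(0,\infty)$ with $\int\Phi^2=1$ satisfies
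\begin{equation}\label{eq:spec}
\int_0^\infty(\Phi'^2+x\Phi^2)\,dx\ge-a_2-(a_1-a_2)\Big(\int_0^\infty\Phi f\,dx\Big)^2.
\end{equation}
We extend vectors $v\in\ell^2$ by zero to $\mathbb Z$. To a vector on $\mathbb Z$ we associate the step function $\hat v(x)=\kappa^{-1/2}v(\lceil x/\kappa\rceil)$. This map is an isometry into $L^2(\mathbb R)$.

\subsection{An approximate solution}

\begin{lemma}\label{lem:ansatz}
Let $q(x)=\big(\frac16+\frac1{12\beta}\big)x^2-\frac{a_1}6x$, and define
\[
\psi_t(h)=\kappa^{1/2}\big(1+\kappa\,q(\kappa h)\big)f(\kappa h),\qquad
\lambda_t=1+\frac{a_1}2\kappa^2+\Big(\frac1{12}-\frac y2\Big)\kappa^3.
\]
Then $\hat\psi_t\to f$ in $L^2(0,\infty)$, and $\|T_t^*\psi_{t+1}-\lambda_t\psi_t\|=O(t^{-4/3})$.
\end{lemma}

\begin{proof}
The first claim follows by dominated convergence. For the second, Lemma~\ref{lem:compare} allows us to replace $T_t$ by $U_t$. The formula for $\psi_{t+1}$ vanishes at $0$, so for every $h\ge1$
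\[
(U_t^*\psi_{t+1})(h)=\sum_{k\ge0}p_k\Big(1-\frac{y\beta k(k-1)}t\Big)D_t(h,k)\,\psi_{t+1}(h+k-1).
\]
Put $x=\kappa h$, $j=k-1$ and $f_1=qf$. Below, $B$ denotes an absolute constant. By~\eqref{eq:D} and $\beta/t=\kappa^3/2$,
\[
\Big(1-\frac{y\beta k(k-1)}t\Big)D_t(h,k)=1-\kappa^2\frac{kx}2-\kappa^3\Big(\frac14+\frac y2\Big)k(k-1)+O\big(\kappa^4(1+k)^B(1+x)^B\big).
\]
Since $\kappa_{t+1}=\kappa(1-\kappa^3/(6\beta)+O(\kappa^6))$, Taylor's formula at $x$ gives
\begin{align*}
\kappa_{t+1}^{-1/2}\psi_{t+1}(h+j)={}&f+\kappa(jf'+f_1)+\kappa^2\Big(\frac{j^2}2f''+jf_1'\Big)\\
&+\kappa^3\Big(\frac{j^3}6f'''+\frac{j^2}2f_1''-\frac{xf'}{6\beta}\Big)+O\big(\kappa^4(1+k)^Be^{-2x}\big).
\end{align*}
The remainder is uniform in $h$ and $k$: as $j\ge-1$, all intermediate points lie to the right of $x/2-1$, where the decay of the derivatives of $f$ applies.

Under the weights $p_k$, the mean of $j$ is $0$, and each of $j^2$, $j^3$, $k$, $kj$ has mean $1$. Multiplying the two expansions and summing over $k$, we find
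\[
\kappa_{t+1}^{-1/2}(U_t^*\psi_{t+1})(h)=f+\kappa f_1+\frac{\kappa^2}2(f''-xf)+\kappa^3E+O(\kappa^4e^{-x}),
\]
where
\[
E=\frac{f'''}6+\frac{f_1''-xf_1}2-\Big(\frac12+\frac1{6\beta}\Big)xf'-\Big(\frac14+\frac y2\Big)f.
\]
The Airy equation gives $f''-xf=a_1f$, $f'''=f+(a_1+x)f'$ and $f_1''-xf_1=a_1f_1+q''f+2q'f'$. Our choice of $q$ cancels all terms in $f'$, leaving
\[
E=\frac{a_1}2f_1+\Big(\frac1{12}+\frac1{12\beta}-\frac y2\Big)f.
\]
Finally, $\kappa_{t+1}^{1/2}=\kappa^{1/2}(1-\kappa^3/(12\beta)+O(\kappa^6))$. Hence $(U_t^*\psi_{t+1})(h)=\lambda_t\psi_t(h)+O(\kappa^{9/2}e^{-\kappa h})$, and the error has $\ell^2$ norm $O(\kappa^4)$.
\end{proof}

\subsection{The induction}

The next inequality takes the place of positivity of the coefficients.

\begin{lemma}\label{lem:gap}
For every $\varepsilon>0$, all sufficiently large $t$ and all $v\in\ell^2$,
\[
\|T_tv\|^2\le\big(1+(a_2+\varepsilon)\kappa^2\big)\|v\|^2+(a_1-a_2)\kappa^2\langle v,\psi_t\rangle^2.
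\]
\end{lemma}

\begin{proof}
Suppose that the inequality fails for unit vectors $v=v_t$ along a sequence $t\to\infty$. Let $S$ be the shift $(Sv)(h)=v(h-1)$ on $\mathbb Z$, let $\Theta$ be multiplication by $\theta_h$, and put $V_k=S^{k-1}\Theta^kv$. Then $K_tv$ is the restriction of $\sum_kp_kV_k$ to the positive integers. We have
\[
\Big\|\sum_kp_kV_k\Big\|^2=\sum_kp_k\|V_k\|^2-\frac12\sum_{k,l}p_kp_l\|V_k-V_l\|^2
\]
and $\sum_kp_k\theta_h^{2k}=e^{\theta_h^2-1}$. It follows that
\begin{equation}\label{eq:energy}
1-\|K_tv\|^2\ge\sum_{h\ge1}\big(1-e^{\theta_h^2-1}\big)v(h)^2+\frac12\sum_{k,l}p_kp_l\|V_k-V_l\|^2.
\end{equation}
By Lemma~\ref{lem:compare}, $\|T_tv\|^2=\|K_tv\|^2+O(\kappa^3)$. Our assumption therefore makes the left side of~\eqref{eq:energy} $O(\kappa^2)$.

As $1-e^{\theta^2-1}\ge(1-\theta)/2$ on $[0,1]$, we obtain $\sum(1-\theta_h)v(h)^2=O(\kappa^2)$, and in particular $\|v-\Theta v\|=O(\kappa)$. The term $(k,l)=(0,1)$ of~\eqref{eq:energy} then gives $\|v-Sv\|=O(\kappa)$. Now $1-\theta_h$ increases with $h$, and $\kappa^{-2}(1-\theta_{\lceil x/\kappa\rceil})\to x/2$ locally uniformly in $x\ge 0$. Hence
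\[
\limsup_{t}\int_{x_0}^\infty\hat v^2\le\frac{C}{x_0}\quad(x_0>0),\qquad\|\hat v(\cdot+s)-\hat v\|\le C(|s|+\kappa).
\]
By the Kolmogorov--Riesz criterion, $\hat v$ converges in $L^2(\mathbb R)$ along a subsequence. The limit $\Phi$ has norm $1$ and vanishes on $(-\infty,0)$.

On bounded intervals, $\theta_{\lceil x/\kappa\rceil}^k=1+O(\kappa^2)$ for fixed $k$. Testing against smooth functions of compact support thus shows that $\kappa^{-1}(\hat V_k-\hat V_l)\to(l-k)\Phi'$ as distributions, for fixed $k,l$. These functions are bounded in $L^2$ by~\eqref{eq:energy}. So $\Phi\in H^1(\mathbb R)$, which forces $\Phi(0)=0$, and the convergence is weak in $L^2$. We apply weak lower semicontinuity and Fatou's lemma to~\eqref{eq:energy}, using $\frac12\sum p_kp_l(k-l)^2=1$, and obtain
\[
\liminf\kappa^{-2}\big(1-\|T_tv\|^2\big)\ge\int_0^\infty(\Phi'^2+x\Phi^2)\,dx.
\]
Since $\langle v,\psi_t\rangle\to\int\Phi f$, inequality~\eqref{eq:spec} contradicts our assumption.
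\end{proof}

Fix an index $t_*$ from which $\lambda_t>0$, and let $\Lambda_t=\prod_{s=t_*}^{t-1}\lambda_s$. In the next two lemmas, $(X_t)$ is any solution in $\ell^2$ of $X_{t+1}=T_tX_t$, defined from some index on. We put
\[
Y_t=X_t/\Lambda_t,\qquad\alpha_t=\langle Y_t,\psi_t\rangle.
\]

\begin{lemma}\label{lem:induction}
The sequence $\alpha_t$ has a finite limit $\alpha$, and $\|Y_t-\alpha\psi_t\|\to0$. There are $t_1$ and $C$, independent of the solution, such that
\begin{equation}\label{eq:alpha}
|\alpha-\alpha_t|\le Ct^{-1/3}\|Y_t\|
\end{equation}
for all $t\ge t_1$ at which the solution is defined. If $\alpha=0$, then $\|Y_t\|=O(e^{-\delta t^{1/3}})$ for some $\delta>0$.
\end{lemma}

\begin{proof}
Lemma~\ref{lem:ansatz} gives
\begin{equation}\label{eq:step1}
|\alpha_{t+1}-\alpha_t|\le Ct^{-4/3}\|Y_t\|.
\end{equation}
Let $\Delta=a_1-a_2>0$ and $0<\varepsilon<\Delta$. As $\lambda_t^2=1+a_1\kappa^2+O(\kappa^3)$, Lemma~\ref{lem:gap} gives, for large $t$,
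\begin{equation}\label{eq:step2}
\|Y_{t+1}\|^2\le\big(1-(\Delta-\varepsilon)\kappa^2\big)\|Y_t\|^2+(\Delta+\varepsilon)\kappa^2\alpha_t^2.
\end{equation}
With $\varepsilon=\Delta/3$, the right side is a convex combination of $\|Y_t\|^2$ and $2\alpha_t^2$.

We show by induction on $s\ge t$ that $\|Y_s\|\le4\|Y_t\|$, provided that $t\geq t_1$ for a sufficiently large $t_1$. Suppose that this holds up to $s$. Since $\|\psi_t\|\to1$, \eqref{eq:step1} gives $|\alpha_s|\le(2+Ct^{-1/3})\|Y_t\|$. Thus $2\alpha_s^2\le16\|Y_t\|^2$, and \eqref{eq:step2} gives the bound at $s+1$. Summing~\eqref{eq:step1} now proves the convergence of $\alpha_t$ and~\eqref{eq:alpha}.

Since $\sum\kappa_t^2$ diverges, \eqref{eq:step2} implies $\limsup\|Y_t\|^2\le\alpha^2(\Delta+\varepsilon)/(\Delta-\varepsilon)$ for every $\varepsilon$. Therefore
\[
\|Y_t-\alpha\psi_t\|^2=\|Y_t\|^2-2\alpha\alpha_t+\alpha^2\|\psi_t\|^2\longrightarrow0.
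\]
If $\alpha=0$, inserting~\eqref{eq:alpha} into~\eqref{eq:step2} gives $\|Y_{t+1}\|^2\le(1-\Delta\kappa^2/2)\|Y_t\|^2$ for large $t$. This proves the last claim.
\end{proof}

\subsection{The value at the boundary}

Formula~\eqref{eq:output} involves a single coordinate, which is too small to be read off from convergence in norm. We recover it from the last steps of the walk.

\begin{lemma}\label{lem:boundary}
As $n\to\infty$, we have $Y_n(1)=(e\alpha/2+o(1))\,\kappa_n^{3/2}$.
\end{lemma}

\begin{proof}
Let $v_j(h)=P^j(1,h)$ and $s=j+1$. Consider a walk from $h$ which makes the step $k-1$ with probability $p_k$. It first reaches $0$ at time $s$ with probability $v_j(h)/e$. By the hitting time theorem~\cite{HK}, this probability is $h/s$ times the probability of being at $0$ at time $s$. Thus
\[
v_j(h)=\frac{eh}s\cdot\frac{e^{-s}s^s}{s!}\prod_{i=0}^{h-1}\Big(1-\frac is\Big)\le e\,h\,s^{-3/2}e^{-h(h-1)/(2s)}.
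\]
In particular $\|hv_j\|\le Cs^{-1/4}$.

Fix $0<\delta\le1$, and let $\kappa=\kappa_n$ and $J=\lfloor\delta\kappa^{-2}\rfloor$. Iterating $X_{t+1}=PX_t+(T_t-P)X_t$ gives
\[
X_n(1)=\langle v_J,X_{n-J}\rangle+\sum_{j=0}^{J-1}\big\langle(T_{n-1-j}-P)^*v_j,\,X_{n-1-j}\big\rangle.
\]
The ratios $\Lambda_{n-j}/\Lambda_n$ are bounded for $j\le J$, and $\|Y_t\|$ is bounded. By Lemma~\ref{lem:compare}, the sum is therefore $O(\Lambda_nJ^{3/4}/n)=O(\delta^{3/4}\kappa^{3/2}\Lambda_n)$, with a constant independent of $\delta$.

For the first term, Stirling's formula and dominated convergence show that $\kappa^{-3/2}\hat v_J$ tends to $e\,x\,e^{-x^2/(2\delta)}/\sqrt{2\pi\delta^3}$ in $L^2(0,\infty)$. By Lemma~\ref{lem:induction} and $\kappa_{n-J}\sim\kappa$, the step function of $Y_{n-J}$ at scale $\kappa$ tends to $\alpha f$. Also $\Lambda_{n-J}/\Lambda_n\to e^{-a_1\delta/2}$. Hence
\[
\frac{\langle v_J,X_{n-J}\rangle}{\kappa^{3/2}\Lambda_n}\longrightarrow e\alpha\,e^{-a_1\delta/2}\int_0^\infty\frac{xf(x)\,e^{-x^2/(2\delta)}}{\sqrt{2\pi\delta^3}}\,dx.
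\]
As $\delta\to0$, the integral tends to $f'(0)/2=1/2$, which completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:adm}]
The definition of $\lambda_t$ and~\eqref{eq:w} give positive constants $C_1,C_2$ with
\[
\Lambda_n\sim C_1e^{3a_1(\beta^2n/2)^{1/3}}n^{\beta/6-y\beta},\qquad
w_d\cdots w_{n-1}\sim C_2\frac{n!^{\,\beta}}{\beta!^{\,n}}\,n^{y\beta-\binom d2}.
\]
We insert these and Lemma~\ref{lem:boundary} into~\eqref{eq:output}. The powers involving $y$ cancel, and the exponent of $n$ is
\[
\frac\beta6-\binom d2-\frac12=-\frac{3d^2-4d+4}6.
\]
So $n!\,u_n=(\gamma+o(1))N_n$, where $\gamma$ is a positive multiple of $\alpha$. If $\alpha=0$, the stronger bound follows from $|Y_n(1)|\le\|Y_n\|$ and Lemma~\ref{lem:induction}.

Now let $y=0$ and $u_t=\rho_t/(t-d)!$. Then $\varphi_t=e^{w_tz}$, and $R_d=1/A_d=e^z$ by Proposition~\ref{prop:adm}. Hence $T_t$ has non-negative entries, and $X_t(h)>0$ for all $t\geq d$ and $h\geq1$. Start a second solution $X'$ at a large time $t$, taking for $Y'_t$ a truncation of $\psi_t$ to finitely many coordinates with $\|Y_t'\|\le2$ and $\alpha'_t\ge1/2$. If $t$ is large enough, \eqref{eq:alpha} gives $\alpha'>0$. For some $c>0$ we have $X_t\ge cX'_t$ in every coordinate, and the recurrence preserves this inequality. Lemma~\ref{lem:boundary} now yields $\alpha\ge c\alpha'>0$.
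\end{proof}

\section{Proof of the stretched exponential for labelled graphs}\label{sec:lab}

\begin{prop}\label{prop:lab}
For every $y\ge0$ there is a constant $\gamma(y)>0$ such that $g_n(y)\sim\gamma(y)N_n$.
\end{prop}

\begin{proof}
Proposition~\ref{prop:adm} and Theorem~\ref{theo:adm} give $g_n(y)=(\gamma(y)+o(1))N_n$, and also $\rho_n\sim cn^{-d}N_n$ with $c>0$. Every graph counted by $\rho_n$ is $d$-degenerate of deficiency $0$, so $g_n(y)\ge\rho_n$. This rules out the decay that $\gamma(y)=0$ would imply.
\end{proof}

The first two equivalents of Theorem~\ref{theo:main} follow, with $\gamma_d=\gamma(1)$ and $\mu_d=\gamma(0)$. The strict inequality $\gamma_d>\mu_d$ is part of Theorem~\ref{theo:random}. We record the consequence
\begin{equation}\label{eq:ratio}
\frac{g_{n-1}}{g_n}\sim\frac{m_{n-1}}{m_n}\sim\frac{(d-1)!}{e\,n^d}.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{theo:random}]
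The probability generating function $g_n(y)/g_n$ of the deficiency converges for every $y\ge0$. Its boundedness at $y=2$ gives tightness. By the continuity theorem, the deficiency converges to a law $(\nu_j)_{j\ge0}$, with $\nu_0=\mu_d/\gamma_d>0$.

Let $g_{n,j}$ count the graphs of deficiency $j$. Adding a vertex of degree $d-1$ raises the deficiency by one. For $n\ge d+j+2$, a graph of deficiency $j+1$ has at most $j+1$ vertices of degree $d-1$, since removing $j+2$ of them would make the deficiency negative. Therefore
\[
(j+1)\,g_{n,j+1}\ge n\binom{n-1}{d-1}g_{n-1,j}.
\]
By~\eqref{eq:ratio}, $\nu_{j+1}\ge\nu_j/(e(j+1))$, so all $\nu_j$ are positive.

Fix $i\le d$ and $s\ge1$. The number of $d$-degenerate graphs in which $s$ given vertices all have degree $i$ is $g_{n-s}\binom{n-s}i^s(1+O(n^{-2}))$. Indeed, these vertices are light, and each edge between two of them replaces two edges to the other vertices. By~\eqref{eq:ratio}, the $s$th factorial moment of the number of vertices of degree $i$ is asymptotic to
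\[
\Big(\frac{(d-1)!}{e\,i!}\,n^{i+1-d}\Big)^s.
\]
The remaining claims follow by Markov's inequality for $i<d-1$, the method of moments for $i=d-1$, and Chebyshev's inequality for $i=d$.
\end{proof}

\section{Unlabelled graphs}\label{sec:unlab}

For a permutation $\sigma$ of $[n]$, let $\Fix(\sigma)$ be the number of $d$-degenerate graphs on $[n]$ having $\sigma$ as an automorphism. By Burnside's lemma, $n!\,\bar g_n=\sum_\sigma\Fix(\sigma)$, and likewise for maximal graphs. The \emph{quotient} of such a graph has the cycles of $\sigma$ as its vertices, two distinct cycles being adjacent if some edge joins them.

\begin{lemma}\label{lem:fix}
Suppose that $\sigma$ has $n-r$ cycles. Then every quotient is $d$-degenerate and arises from at most $4^{(d+1)r}$ graphs. In particular, $\Fix(\sigma)\le4^{(d+1)r}g_{n-r}$.
\end{lemma}

\begin{proof}
Any non-empty union of cycles induces a subgraph with a light vertex. By invariance under $\sigma$, the cycle of this vertex is adjacent to at most $d$ other cycles in the union. So the quotient is $d$-degenerate.

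Fix a quotient and orient it with out-degrees at most $d$. The pairs of vertices between cycles of lengths $\ell$ and $\ell'$ form $\gcd(\ell,\ell')\le\ell$ orbits. Hence an edge leaving a cycle of length $\ell$ can be realized in at most $2^\ell-1$ ways. The pairs inside this cycle form $\lfloor\ell/2\rfloor$ orbits. A fixed point thus contributes a factor $1$, and a longer cycle at most $2^{(d+1)\ell}$. The longer cycles have total length at most $2r$.
\end{proof}

The number of permutations with $n-r$ cycles is the $r$th elementary symmetric function of $1,\dots,n-1$, and so is at most $\binom n2^r/r!$. By~\eqref{eq:ratio} and $n!/(n-r)!\ge(n/e)^r$, we have $g_{n-r}\le(Cn^{-d})^rg_n$ for all $r<n$. Therefore
\begin{equation}\label{eq:burnside}
\sum_{\sigma\text{ with }n-r\text{ cycles}}\Fix(\sigma)\le\frac{(Cn^{2-d})^r}{r!}\,g_n.
\end{equation}
For $d\ge3$, the sum over $r\ge1$ is $o(g_n)$, and hence also $o(m_n)$. This proves Theorem~\ref{theo:main} for $d\ge3$.

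From now on $d=2$. We will see that the symmetries which matter exchange vertices of degree two with the same neighbours. Call a vertex $x$ of a $2$-degenerate graph \emph{slack} if some elimination, possibly empty, leaves $x$ in place with degree at most $1$. Call a vertex $v$ \emph{exposed} if it is slack, or if after some elimination it is the only neighbour of a remaining vertex.

\begin{lemma}\label{lem:exposed}
A uniformly random $2$-degenerate graph $Q$ on $[n]$ has $o(n)$ exposed vertices on average.
\end{lemma}

\begin{proof}
Fix $L\ge2$, and choose a witnessing elimination for each slack vertex $x$. If it leaves at most $L$ vertices, then $x$ lies in a set of size $L$ whose complement can be eliminated. By Proposition~\ref{prop:adm} and Theorem~\ref{theo:adm}, the expected number of such sets is at most $\binom nL\tau_n/g_n=O_L(1)$.

Otherwise, at least $L-1$ remaining vertices $u\neq x$ are not adjacent to $x$. For each of them $Q+xu$ is $2$-degenerate, as we can perform the same elimination and then remove $x$. The triple $(Q,x,u)$ is determined by the graph $Q+xu$ with one oriented edge, so there are at most $4ng_n$ such triples. The expected number of slack vertices is thus at most $O_L(1)+4n/(L-1)$. As $L$ is arbitrary, it is $o(n)$.

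Now suppose that the only neighbour of $x$ is $v$ after an elimination $\mathcal E$, and is $v'\ne v$ after an elimination $\mathcal E'$. Then $\mathcal E'$ removes $v$ while $x$ is present. Perform $\mathcal E$, remove $x$, and then follow $\mathcal E'$, skipping the vertices already removed. When we reach $v$, its degree is at most $1$, so $v$ is slack. Hence each slack vertex $x$ accounts for at most one exposed vertex that is not slack.
\end{proof}

\begin{lemma}\label{lem:twins}
Fix $r\geq1$, and let $\sigma$ be a product of $r$ disjoint transpositions. Then
\[
\Fix(\sigma)=\binom{n-2r}2^rg_{n-2r}+o(g_{n-r}).
\]
The same formula holds for maximal graphs, with $m_{n-2r}$ in place of $g_{n-2r}$.
\end{lemma}

\begin{proof}
Mark the $r$ vertices of the quotient $Q$ which correspond to the transpositions. We discard the graphs for which two marked vertices are adjacent in $Q$, or a marked vertex is exposed in $Q$. By symmetry of the labels, the bound $e(Q)\le2n$ and Lemma~\ref{lem:exposed}, there are $o(g_{n-r})$ such quotients. By Lemma~\ref{lem:fix}, we discard $o(g_{n-r})$ graphs.

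Let $G$ be one of the other graphs, and fix an elimination of all its vertices. Write the transpositions as $(v_i\,v_i')$, where $v_i'$ is removed before $v_i$. These two vertices have the same neighbours among the fixed points, and none in other transpositions. So $Q$ can be identified with $G-\{v_1',\dots,v_r'\}$, and the elimination of $G$ induces one of $Q$. There are three cases to exclude.
\begin{enumerate}
\item If $v_i$ and $v_i'$ are adjacent, then at most one of their common neighbours is present when $v_i'$ is removed. So $v_i$ is slack in $Q$.
\item If they are non-adjacent and have degree at least $3$, then a common neighbour $x$ is removed before both. At that moment its neighbours are exactly $v_i$ and $v_i'$. So $v_i$ is exposed in $Q$.
\item If they have degree at most $1$, then $v_i$ is slack in $Q$.
\end{enumerate}
Hence each transposed pair is joined to exactly two fixed points and to nothing else. The $2$-degenerate graphs of this form number $\binom{n-2r}2^rg_{n-2r}$. Such a graph is maximal exactly when its restriction to the fixed points is.
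\end{proof}

For fixed $r$, there are $(1+o(1))\,n^{2r}/(2^rr!)$ products of $r$ disjoint transpositions. The other permutations with $n-r$ cycles move fewer than $2r$ points, so there are $O(n^{2r-1})$ of them, and by Lemma~\ref{lem:fix} they contribute $o(g_n)$. By Lemma~\ref{lem:twins} and~\eqref{eq:ratio}, the left side of~\eqref{eq:burnside} divided by $g_n$ tends to
\[
\lim_{n\to\infty}\frac{n^{2r}}{2^rr!}\Big(\frac{n^2}2\Big)^r\frac1{(en^2)^{2r}}=\frac1{r!}\Big(\frac1{4e^2}\Big)^r.
\]
The bound~\eqref{eq:burnside} allows us to sum over $r$ by dominated convergence, which gives $n!\,\bar g_n/g_n\to e^{1/(4e^2)}$. Since $m_n=\Theta(g_n)$, the same argument applies to $\bar m_n$. This completes the proof of Theorem~\ref{theo:main}.

\end{document}
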